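\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hidden Positivity without Iteration]
{Hidden Positivity without Iteration and High Order Computation of
Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K55, 37C30; Secondary 65J10}
\keywords{Hausdorff dimension, transfer operators, collocation,
continued fractions}

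\begin{abstract}
Falk and Nussbaum approximate the spectral radius of the
Perron-Frobenius operator of an iterated function system by collocation
with piecewise polynomials of degree $r$. They obtain a Perron theorem
for the resulting matrix and an error bound $O(h^r)$, provided the
operator is first replaced by an iterate whose index grows with $r$.
They conjecture that this iteration is unnecessary. We show that the
conjecture is false for general systems, already for two affine maps.
We also give a criterion under which iteration can be omitted, and
prove that the error then has the optimal order $h^{r+1}$ on arbitrary
meshes. For continued fractions, the criterion holds for every finite
set of digits: in every degree with Gauss-Lobatto points, and for
$r\le7$ with the original extended Chebyshev points. With the latter
points, a fixed number of iterations suffices for all degrees. If
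interpolation is replaced by a suitable least squares fit, the
criterion holds for every system of monotone maps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns rigorous high order estimates for the Hausdorff
dimension of the invariant set of an iterated function system (IFS).
Let $\theta_1,\dots,\theta_n$ map a compact interval $S$ to itself, and
let $g_1,\dots,g_n$ be positive functions on $S$. For $s>0$, the
associated Perron-Frobenius operator is
\begin{equation}
\label{Ls}
(L_sf)(x)=\sum_{j=1}^n g_j(x)^s f(\theta_j(x)).
\end{equation}
We write $R(\cdot)$ for spectral radius and put $\lambda_s=R(L_s)$.
When $g_j=|\theta_j'|$ and the usual contraction and separation
conditions hold, the dimension of the invariant set is the root $s_*$
of $\lambda_s=1$. The best known example is that of continued fractions
with digits in a finite set $\B\subset\N$, where $\theta_b(x)=1/(x+b)$.

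In \cite{FN1}, Falk and Nussbaum approximated $L_s$ by piecewise linear
collocation, which produces nonnegative matrices. In \cite{FN}, they
used continuous piecewise polynomials of degree $r$, collocated at the
extended Chebyshev points. The matrices now have entries of both signs.
Nevertheless, the matrix $\bL_{s,\nu}$ obtained from the iterate
$L_s^\nu$ preserves a cone of vectors with Lipschitz logarithm when
$\nu$ is large, a property they call \emph{hidden positivity}. Their
main result \cite[Theorems 6.5 and 8.1]{FN} is that, for small mesh
size $h$,
\begin{equation}
\label{FNbound}
\lambda_s^\nu(1-Hh^r)\le R(\bL_{s,\nu})\le\lambda_s^\nu(1+Hh^r).
\end{equation}
It requires
\begin{equation}
\label{FNcond}
c(\nu)\,r^2\psi(r)<1,\qquad \psi(r)=\tfrac2\pi\ln(r+1)+\tfrac34,
\end{equation}
where $c(\nu)$ bounds the Lipschitz constants of the $\nu$-fold
compositions of the $\theta_j$. Thus $\nu$ must grow with $r$, while
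$L_s^\nu$ has $n^\nu$ terms. The constants also depend on the ratio of
the longest to the shortest mesh interval. On the evidence of their
computations, Falk and Nussbaum conjectured that the method works with
$\nu=1$, that is, for the matrix $\bL_s=\bL_{s,1}$.

Later work has mostly used other discretizations. Piecewise linear
methods were carried to higher dimensions in \cite{CLUW,BCLU}. Brown
\cite{Brown} proved an analogue of hidden positivity for B-spline
quasi-interpolants, in any dimension, with convergence of order $r+1$
for splines of degree $r$. For analytic maps, interpolation by a single
polynomial of high degree is analyzed in \cite{BS}. Pollicott and
Vytnova \cite{PV} combine it with the bounds
\begin{equation}
\label{minmax}
\min_S\frac{L_sw}{w}\le\lambda_s\le\max_S\frac{L_sw}{w}\qquad(w>0).
\end{equation}
To our knowledge, the conjecture of \cite{FN} has not been decided.

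Our first main result (Theorem~\ref{thm:general}) replaces
\eqref{FNcond} by a weaker condition. Let $\kappa$ be the asymptotic
contraction rate of the IFS, and let $\beta_p$ be the norm of the local
interpolation operator in the seminorm $\|f'\|_{L^p}$. For monotone
maps, it suffices that
\begin{equation*}
\beta_p\,\kappa^{1-1/p}<1\qquad\text{for some }1<p\le\infty.
\end{equation*}
Then, on every sufficiently fine mesh, $\bL_s$ satisfies the
conclusions of the Perron theorem and
$R(\bL_s)-\lambda_s=O(h^{r+1})$. The exponent $r+1$ is optimal. The
choice $p=\infty$, applied to $L_s^\nu$, gains one order over
\eqref{FNbound} whenever \eqref{FNcond} holds. The choice $p=3/2$ shows
that $\nu$ can be taken independent of $r$. For a least squares variant
of interpolation, $\beta_2$ is arbitrarily close to $1$, and no system
of monotone maps needs to be iterated.

For continued fractions one can take $\kappa=\phi^{-2}$, where
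$\phi=(1+\sqrt5)/2$, so $\beta_2<\phi$ is enough. This holds for the
extended Chebyshev points when $r\le7$, and for the Gauss-Lobatto
points in every degree. Our second main result (Theorem~\ref{thm:cf})
makes the constants explicit. For every finite set of digits, every
$0<s\le3/2$, every $r\ge2$, and every mesh with $h\le10^{-3}$,
collocation at the Gauss-Lobatto points gives
\begin{equation*}
\lambda_s(1-Hh^{r+1})\le R(\bL_s)\le\lambda_s(1+Hh^{r+1}),\qquad
H=1000\,\frac{(2s)(2s+1)\cdots(2s+r)}{4^r\,r!}.
\end{equation*}
The same bound holds at the extended Chebyshev points for $2\le r\le6$.

Our third main result (Theorem~\ref{thm:counter}) is that the
conjecture is false in the general setting of \cite{FN}. For every
sufficiently large $r$, there is a Cantor set generated by two affine
maps for which the non-iterated method, on every fine uniform mesh,
would certify a dimension larger than $1$.

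The positive results rest on a change of cone. Instead of bounding a
logarithmic derivative pointwise, we bound the $L^p$ norm of a
derivative on each interval of length comparable to $h$. Averaging
removes the factor $r^2$, which enters \eqref{FNcond} through Markov's
inequality, and the shortness of the intervals yields the extra power
of $h$. The use of an invariant cone follows \cite{FN}. Cones in which
a seminorm is bounded by an integral appear in \cite{Liv}, and our use
of a strong and a weak norm is modeled on \cite{KL}.

The paper is organized as follows. Sections~\ref{sec:notation}
and~\ref{sec:approx} contain the hypotheses and the approximation
scheme. The cone is constructed in Section~\ref{sec:cone}, and the
constants $\beta_p$ are estimated in Section~\ref{sec:beta}.
Section~\ref{sec:general} treats general systems,
Section~\ref{sec:cf} treats continued fractions, and
Section~\ref{sec:counter} gives the counterexample.

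One case remains open. For extended Chebyshev points with $r\ge8$, we
prove that $\nu=1$ works for continued fractions only when all digits
exceed an absolute constant, or when a condition such as
$\beta_2\lambda_{s+1/2}<\lambda_s$ is verified. We do not know whether
it works for every set of digits in those degrees.

\section{Notation and Preliminaries}
\label{sec:notation}

For a word $\omega=(j_1,\dots,j_k)$, put $|\omega|=k$ and
$\theta_\omega=\theta_{j_1}\circ\cdots\circ\theta_{j_k}$. The empty word
gives the identity. We assume throughout:

\smallskip
(H1): The maps $\theta_j:S\to S$ and $g_j:S\to(0,\infty)$ are of class
$C^1$.

\smallskip
(H2): There are $C_0\ge1$ and $0<\kappa<1$ such that
$|\theta_\omega'|\le C_0\kappa^{|\omega|}$ for all $\omega$.

\smallskip
The iterate $L_s^\nu$ again has the form \eqref{Ls}. It satisfies (H2)
with $\kappa^\nu$ in place of $\kappa$, and also with $c(\nu)$ if
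$c(\nu)<1$. All our results can therefore be applied to it. We use the
following known result; see \cite[Theorem 2.1]{FN}.

\begin{thm}
\label{thm:rpf}
Assume (H1), (H2), and $\theta_j,g_j\in C^m(S)$ with $m\ge1$. On
$C^m(S)$, the number $\lambda_s$ is an algebraically simple eigenvalue
of $L_s$ with a strictly positive eigenfunction $v$, and the rest of
the spectrum lies in a disc $|z|\le b_s<\lambda_s$. Moreover,
$\lambda_s^{-k}L_s^k1$ converges to a positive multiple of $v$.
\end{thm}

We fix $s$ and normalize the operator by setting
\begin{equation*}
MF=\frac{L_s(vF)}{\lambda_sv}=\sum_j m_j\,F\circ\theta_j,\qquad
m_j=\frac{g_j^s\;v\circ\theta_j}{\lambda_sv},\qquad \sum_jm_j=1.
\end{equation*}
Write $\osc F=\max F-\min F$, so that $\osc MF\le\osc F$. By
Theorem~\ref{thm:rpf} with $m=1$, there are a probability measure $\mu$
and constants $C$ and $\tau_0<1$ such that
\begin{equation}
\label{mixing}
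\mu(MF)=\mu(F),\qquad \osc M^kF\le C\tau_0^k\|F'\|_\infty .
\end{equation}
By approximation, this holds for all Lipschitz $F$. From now on,
operators act on real Lipschitz functions, $\|\cdot\|_{p,J}$ is the
norm of $L^p(J)$, and $\cP_r$ is the space of polynomials of degree at
most $r$.

\section{The approximating matrices}
\label{sec:approx}

A \emph{local projection} of degree $r\ge1$ is a linear map $\hat\Pi$
from the Lipschitz functions on $[-1,1]$ to $\cP_r$ which fixes $\cP_r$
and preserves the values at $\pm1$. Its stability constants are
\begin{equation*}
\beta_p=\sup\{\|(\hat\Pi f)'\|_p:\ \|f'\|_p\le1\},\qquad 1<p\le\infty.
\end{equation*}
They are unchanged by an affine change of interval. The main examples
are interpolation at the \emph{extended Chebyshev points}
\begin{equation*}
-\frac{\cos((2k+1)\delta)}{\cos\delta},\qquad 0\le k\le r,\qquad
\delta=\frac{\pi}{2r+2},
\end{equation*}
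and interpolation at the \emph{Gauss-Lobatto points}, which are $\pm1$
and the critical points of the Legendre polynomial of degree $r$.

A \emph{mesh} is any partition of $S$ into finitely many intervals $E$,
and $h$ is their maximal length. Let $V_h$ be the space of continuous
functions which belong to $\cP_r$ on each $E$. Applying $\hat\Pi$ on
each $E$ gives a projection $\Pi$ onto $V_h$, and we define
\begin{equation*}
\bL_s=\Pi L_s|_{V_h},\qquad \bL_{s,\nu}=\Pi L_s^\nu|_{V_h}.
\end{equation*}
For the extended Chebyshev points, these are the matrices of
\cite{FN}. We measure the approximation of $v$ by $\cE=\max_E\cE_E$,
where
\begin{equation}
\label{cE}
\cE_E:=\frac{\min_{q\in\cP_{r-1}}\|v'-q\|_{\infty,E}}{\min_Ev}
\le\frac{2}{r!}\Big(\frac h4\Big)^r\,\frac{\max_E|v^{(r+1)}|}{\min_Ev}.
\end{equation}
The inequality holds when $v\in C^{r+1}$, by interpolation of $v'$ at
$r$ Chebyshev nodes. In any case, taking $q$ constant shows that
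$\cE\to0$ as $h\to0$, uniformly in $r$.

Put $QF=\Pi(vF)/v$ and $A=QM$. The range of $A$ lies in
$X=\{f/v:f\in V_h\}$, and $A|_X$ is similar to $\bL_s/\lambda_s$.

\begin{lem}
\label{lem:element}
Let $\beta\ge\beta_p$ and $\sigma\ge\max_S|v'|/v$. On each mesh
interval $E$,
\begin{align}
\label{el1}
\|(QF)'\|_{p,E}&\le e^{3\sigma h}\big(\beta\|F'\|_{p,E}
+(1+\beta)\,\cE_E\,|E|^{1/p}\|F\|_\infty\big),\\
\label{el2}
\|QF-F\|_{\infty,E}&\le\tfrac12\big(\|(QF)'\|_{1,E}+\|F'\|_{1,E}\big).
\end{align}
\end{lem}

\begin{proof}
Let $x_0$ be the left endpoint of $E$. If $G(x_0)=0$, then
$\|G\|_{p,E}\le h\|G'\|_{p,E}$, and hence
\begin{equation*}
\|(v^{\pm1}G)'\|_{p,E}\le(1+\sigma h)\,\max_E(v^{\pm1})\,\|G'\|_{p,E}.
\end{equation*}
Since $\max_Ev\le e^{\sigma h}\min_Ev$, it follows that
$\|(QG)'\|_{p,E}\le e^{3\sigma h}\beta\|G'\|_{p,E}$. Next,
$Q1-1=(\Pi v-v)/v$. The numerator vanishes at $x_0$ and, because $\Pi$
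fixes polynomials, satisfies
\begin{equation*}
\|(\Pi v-v)'\|_{p,E}\le(1+\beta)|E|^{1/p}\cE_E\min_Ev.
\end{equation*}
Writing $F=F(x_0)+G$ gives \eqref{el1}. Inequality \eqref{el2} holds
because $QF-F$ vanishes at both ends of $E$.
\end{proof}

\section{An invariant cone and positive eigenvectors}
\label{sec:cone}

We recall the finite dimensional Krein-Rutman theorem; see
\cite{Vandergraft}. Suppose that a linear map sends the nonzero
elements of a closed, convex, pointed cone into the interior of that
cone. Then its spectral radius is an algebraically simple eigenvalue,
with an eigenvector in the cone and a left eigenvector which is
positive on the nonzero elements of the cone.

The next lemma reduces our task to three estimates for a seminorm.

\begin{lem}
\label{lem:cone}
Let $[\,\cdot\,]$ be a seminorm which vanishes on constants, let
$B\ge10$, and put $N_0(F)=\max\{[F],B\osc F\}$. Suppose that there are
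$0<\tau<\vartheta<1$, $\eps,\eta\ge0$, and an integer $k\ge1$ such
that, for all $F$,
\begin{align}
\label{c1}
[AF]&\le\vartheta N_0(F)+\eps\|F\|_\infty,\\
\label{c2}
\|AF-MF\|_\infty&\le\eta\,\big(N_0(F)+\eps\|F\|_\infty\big),\\
\label{c3}
B\osc M^kF&\le\tau^k[F].
\end{align}
Suppose also that
\begin{equation}
\label{c4}
\tau+2B\eta\tau^{1-k}\le\vartheta,\qquad
\max(\eps,\eta)\le(1-\vartheta)/10.
\end{equation}
Then $R(\bL_s)$ is an algebraically simple eigenvalue of $\bL_s$, with
an eigenfunction $w\in V_h$ which is positive on $S$. All other
eigenvalues have modulus at most
$(\vartheta+1.1\eps)\lambda_s<R(\bL_s)$. Moreover,
\begin{equation}
\label{c5}
|R(\bL_s)-\lambda_s|\le\Big\|\frac{L_sw}{w}-R(\bL_s)\Big\|_\infty
\le1.4\,\eta\eps\Big(1+\frac1{1-\vartheta}\Big)\lambda_s.
\end{equation}
\end{lem}

\begin{proof}
Define
\begin{equation*}
N(F)=\max\Big\{[F],\ \max_{0\le j<k}B\tau^{-j}\osc M^jF\Big\}\ge N_0(F).
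\end{equation*}
For $0\le j<k$, we have
$\osc M^jAF\le\osc M^{j+1}F+2\|AF-MF\|_\infty$. Also
$B\tau^{-j}\osc M^{j+1}F\le\tau N(F)$, where \eqref{c3} is used when
$j=k-1$. Together with \eqref{c1}, \eqref{c2}, and \eqref{c4}, this
gives
\begin{equation}
\label{NA}
N(AF)\le\vartheta N(F)+\eps\|F\|_\infty.
\end{equation}

Our cone is
\begin{equation*}
K=\{F:\ N(F)\le\mu(F)\}.
\end{equation*}
It is convex, and $\mu>0$ on $K\setminus\{0\}$, so it is pointed. Write
$d=1-\vartheta$. If $F\in K$ and $\mu(F)=1$, then $\osc F\le0.1$, so
$0.9\le F\le1.1$. By \eqref{NA}, \eqref{c2}, and the invariance of
$\mu$,
\begin{equation}
\label{strict}
N(AF)\le1-0.89d<1-0.12d\le\mu(AF).
\end{equation}
Thus $A$ maps $K\setminus\{0\}$, which contains the constant $1$, into
the interior of $K\cap X$ relative to $X$. The Krein-Rutman theorem
shows that $\varrho=R(A|_X)$ is a simple eigenvalue, with an
eigenvector $W\in K$, $\mu(W)=1$. By \eqref{strict},
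$\varrho\ge1-0.12d$.

The kernel of the left eigenvector meets $K$ and $-K$ only in $0$. On
this kernel we therefore have $|\mu(F)|\le N(F)$ and
$\|F\|_\infty\le1.1N(F)$. So $N$ is a norm there, and \eqref{NA} bounds
the remaining eigenvalues of $A|_X$ by $\vartheta+1.1\eps<\varrho$.

Finally, \eqref{NA} with $F=W$ gives
$N(W)\le1.1\eps/(\varrho-\vartheta)\le1.25\eps/d$. By \eqref{c2},
\begin{equation*}
\|\varrho W-MW\|_\infty\le\eta\eps(1.25/d+1.1).
\end{equation*}
Dividing by $W\ge0.9$ gives the second inequality of \eqref{c5}, with
$w=vW$. The first holds because $\mu(MW)=\mu(W)$, which forces $MW/W$
to take the value $1$.
\end{proof}

\begin{remark}
The computations in \cite{FN} use a finite union of intervals
$\hat S\subset S$ which is invariant under the maps. A mesh on $\hat S$
extends to a mesh on $S$ with the same $h$. Restriction to $\hat S$ is
surjective and intertwines the two matrices, so the characteristic
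polynomial of the smaller matrix divides that of the larger. Since
$w|_{\hat S}>0$, all conclusions of Lemma~\ref{lem:cone} pass to the
smaller matrix. We may therefore work on $S$.
\end{remark}

\section{Estimating the constants $\beta_p$}
\label{sec:beta}

We begin with the extended Chebyshev points.

\begin{lem}
\label{lem:cheb}
For interpolation at the extended Chebyshev points:
\begin{enumerate}
\item[(a)] $\beta_\infty\le r^2\psi(r)$;
\item[(b)] $\beta_{3/2}\le C_*$ for all $r$, where $C_*$ is an
absolute constant;
\item[(c)] $\beta_2^2\le12/5<\pi^2/4$ for $r\le6$, and
$\beta_2\le8/5<\phi$ for $r=7$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Lebesgue constant is at most $\psi(r)$ \cite{Brutman}. Apply
this bound to $f-f(0)$ and use Markov's inequality
$\|q'\|_\infty\le r^2\|q\|_\infty$ for $q\in\cP_r$.

For (b) and (c), rescale the interval to $[-\cos\delta,\cos\delta]$ and
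put $x=\cos\alpha$. The nodes then correspond to the odd multiples of
$\delta$.

(b) Let $p=3/2$ and $U(\alpha)=(\hat\Pi f)(\cos\alpha)$. Let $G$ be the
$2\pi$-periodic piecewise linear interpolant of $U$ at the odd
multiples of $\delta$. For $|k|\le r$, the Fourier coefficients satisfy
$\widehat U(k)=(k\delta/\sin k\delta)^2\,\widehat G(k)$. The multiplier
increases with $|k|$ and lies in $[1,\pi^2/4]$. Summation by parts thus
writes $U'$ as a linear combination of Fourier partial sums of $G'$,
with coefficients whose absolute values add up to at most $\pi^2/2$.
The partial sum operators are uniformly bounded on
$L^p(|\sin\alpha|^{a}d\alpha)$ when $-1<a<p-1$, since this is an $A_p$
weight \cite{HMW}. With $a=1-p=-1/2$, we obtain
\begin{equation*}
\|(\hat\Pi f)'\|_p^p\le\int_0^\pi|U'|^p\sin^{1-p}\alpha\,d\alpha
\le C\int_0^\pi|G'|^p\sin^{1-p}\alpha\,d\alpha .
\end{equation*}
By symmetry, $G'=0$ on $(0,\delta)$ and $(\pi-\delta,\pi)$. Between
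consecutive nodes in $(0,\pi)$, $G'$ is the mean of $(f\circ\cos)'$,
and $\sin\alpha$ varies by a factor of at most $3$. By Jensen's
inequality, the last integral is at most $\sqrt3\,\|f'\|_p^p$.

(c) Define $r\times r$ matrices by
\begin{equation*}
\mathsf C_{kl}=\sum_m\frac{\cos m\delta}{m},\qquad
\mathsf D_{kl}=\frac{\sin k\delta\,\sin l\delta}{kl\,\sin\delta}
\sum_m\cot m\delta
\end{equation*}
for $k-l$ even, where $m$ runs over the odd integers with
$|k-l|<m<k+l$. The other entries are zero. Let $q=\sum_{k=1}^ra_kT_k/k$,
where the $T_k$ are the Chebyshev polynomials. We have
$\sin k\alpha\sin l\alpha/\sin\alpha=\sum_m\sin m\alpha$ and, for odd
$m$, $\sum_{j=1}^r\sin(2jm\delta)=\cot m\delta$. These identities show
that $\|q'\|_2^2=2a^T\mathsf Ca$, and that the corresponding quantity
for the piecewise linear interpolant of $q$ is $2a^T\mathsf Da$. Among
all functions with given nodal values, the piecewise linear one
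minimizes $\|f'\|_2$. Hence $\beta_2^2\le t$ if and only if
$t\mathsf D-\mathsf C$ is positive semidefinite.

The case $r=1$ is trivial. For $2\le r\le7$, the matrix splits by
parity into blocks of order at most $4$. Gaussian elimination in the
natural order gives only positive pivots. The smallest ones, to three
decimals, are as follows:
\begin{equation*}
\begin{array}{c|cccccc}
r&2&3&4&5&6&7\\ \hline
t&2.4&2.4&2.4&2.4&2.4&2.56\\
\text{smallest pivot}&0.693&0.436&0.260&0.131&0.029&0.021
\end{array}
\end{equation*}
This proves (c).
\end{proof}

For $r=8$ one finds $\beta_2^2\ge\mathsf C_{88}/\mathsf D_{88}>2.65>\phi^2$,
which explains the restriction $r\le7$.

For the Gauss-Lobatto points, it is well known that $\beta_2$ is
bounded in $r$ \cite{BM,PR}. The value $\pi^2/4$ for its square is
familiar from computations with finite element preconditioners; see
\cite{CGQ}. Since our argument depends on the numerical value, we
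include a proof.

\begin{lem}
\label{lem:lobatto}
For interpolation at the Gauss-Lobatto points, $\beta_2\le\pi/2$.
\end{lem}

\begin{proof}
Let $P$ be the Legendre polynomial of degree $r$, with $P(1)=1$. Put
$\Lambda=r(r+1)$ and $\Omega=-(1-x^2)P'/\Lambda$. Then $\Omega'=P$, and
the nodes $x_0<\dots<x_r$ are the zeros of $\Omega$. Each
$I_j=[x_{j-1},x_j]$ contains one zero $y_j$ of $P$. Let $\epsilon_j$ be
the sign of $P'$ inside $I_j$, and let
$V_j=\epsilon_j\int_{I_j}P'=|P(x_{j-1})|+|P(x_j)|$.

\emph{Step 1: Reduction.} Write $q\in\cP_{r-1}$ as
$q=\sum_kz_kP/(x-y_k)$, and put $d_j=\epsilon_jV_j^{-1}\int_{I_j}q$.
The matrix taking $z$ to $d$ has row sums $1$, because $z\equiv1$
corresponds to $q=P'$. Its off-diagonal entries are negative, because
\begin{equation*}
\epsilon_j\int_{I_j}\frac{P}{x-y_k}\,dx
=\epsilon_j\int_{I_j}\frac{\Omega}{(x-y_k)^2}\,dx<0\qquad(k\ne j).
\end{equation*}
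Hence it is invertible, and its inverse $\Sigma$ is a stochastic
matrix. Gauss quadrature gives $\int q^2=\sum\gamma_kz_k^2$ and
$\int qP'=\sum\gamma_kz_k$, with the same $\gamma_k>0$. Define
$\tau_j\ge0$ by $\tau_jV_j=\sum_k\gamma_k\Sigma_{kj}$. Then, using
Jensen's inequality in the second formula,
\begin{equation}
\label{tau}
\int_{-1}^1qP'=\sum_j\epsilon_j\tau_j\int_{I_j}q,\qquad
\int_{-1}^1q^2\le\sum_j\frac{\tau_j}{V_j}\Big(\int_{I_j}q\Big)^2.
\end{equation}
For $q=(\hat\Pi f)'$ we have $\int_{I_j}q=\int_{I_j}f'$. By the
Cauchy-Schwarz inequality, it suffices to show that
$\Theta_j:=\tau_j|I_j|/V_j\le\pi^2/4$ for all $j$.

\emph{Step 2: A formula for $\tau_j$.} For $f\in\cP_r$, integrate
$\int f'P'$ by parts and evaluate $\int fP''$ by the Lobatto rule,
whose weights are $2/(\Lambda P(x_i)^2)$. The coefficient of $f(x_i)$
is $2/((1-x_i^2)P(x_i))$ for $0<i<r$, and $(\Lambda+2)/4$ for $i=r$.
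These are the residues of $2/((1-z^2)\Omega(z))$. Taking $q=f'$ in
\eqref{tau}, with $f(x_i)=1$ for $i\ge j$ and $f(x_i)=0$ otherwise, we
get
\begin{equation}
\label{res}
\epsilon_j\tau_j=\sum_{i\ge j}\Res_{z=x_i}\frac{2}{(1-z^2)\Omega(z)}.
\end{equation}
For $r=1,\dots,5$ the nodes are explicit, and \eqref{res} gives
$\max_j\Theta_j\approx1$, $1.33$, $2.09$, $2.17$, $2.30$. These are
less than $\pi^2/4$, so assume that $r\ge6$.

Since $(1-x^2)\Omega''=-\Lambda\Omega$ and $\Omega$ has no zero inside
$I_r$, we have $\Lambda\int_{I_r}G^2/(1-x^2)\le\int_{I_r}G'^2$ for
$G=(1-x)(x-x_{r-1})$. With $1+x\le2$, this gives $|I_r|\le8/\Lambda$.
As $V_r\ge1$, we obtain
$\Theta_1=\Theta_r\le2(\Lambda+2)/\Lambda<\pi^2/4$.

\emph{Step 3: Interior intervals.} Put $\rho=r+\frac12$. The function
$Y(\alpha)=\Omega(\cos\alpha)/\sqrt{\sin\alpha}$ is holomorphic for
$0<\re\alpha<\pi$, has only real zeros there, and satisfies
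\begin{equation*}
Y''+k^2Y=0,\qquad k(\alpha)^2=\rho^2-\frac{3}{4\sin^2\alpha}.
\end{equation*}
If $\alpha_1$ is its first positive zero, Wirtinger's inequality on
$[0,\alpha_1]$ gives $k(\alpha_1)\ge\pi/\alpha_1$. Let $I_j$, $1<j<r$,
correspond to $[a,b]=[c-d,c+d]$. By symmetry we may assume that either
$b\le\pi/2$ or $c=\pi/2$. Sturm comparison gives
\begin{equation}
\label{sturm}
\pi/\rho\le2d\le\pi/k(a)\le\alpha_1\le a.
\end{equation}
Let $\alpha_0$ maximize $|Y|$ on $[a,b]$. If $c=\pi/2$, then
$\alpha_0=c$. If $b\le\pi/2$, comparison on the two sides of $\alpha_0$
gives $b-\alpha_0\le\pi/(2k(\alpha_0))\le\alpha_0-a\le\pi/(2k(a))$. In
that case $\alpha_0\ge c$ and
\begin{equation}
\label{sturm2}
2d\le\frac\pi2\Big(\frac1{k(a)}+\frac1{k(c)}\Big).
\end{equation}

The function $Y^2+Y'^2/k^2$ has derivative $(k^{-2})'Y'^2$. Its minimum
on $[\alpha_1,\pi-\alpha_1]$ is therefore its value at $\pi/2$, namely
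$A_r^2:=\Omega(0)^2+P(0)^2/(\rho^2-\frac34)$. We claim that
\begin{equation}
\label{amp}
A_r^2\ge2/(\pi\rho^3).
\end{equation}
For odd $r$, the values of the Legendre polynomials at $0$ give
$A_{r+2}/A_r=r/(r+3)$. Since $r^2(r+\frac52)^3<(r+3)^2(r+\frac12)^3$,
the numbers $\rho^3A_r^2$ decrease along odd $r$, and their limit is
$2/\pi$ by Wallis' formula. For even $r$, the claim follows from
$A_r^2=(\rho+\frac32)^2A_{r+1}^2/(\rho^2-\frac34)$ and
$(\rho+\frac32)^2\rho^3\ge(\rho^2-\frac34)(\rho+1)^3$.

At a zero of $Y$ we have $|P(\cos\alpha)|=|Y'|/\sqrt{\sin\alpha}$.
Since $\sin a\sin b=\sin^2c-\sin^2d$, it follows that
\begin{equation}
\label{Vlow}
V_j\ge2A_r\sqrt{k(a)k(b)}\,(\sin^2c-\sin^2d)^{-1/4}.
\end{equation}
The even function $y(t)=|Y(\alpha_0+it)|$ satisfies
$y''\ge\re(k^2)\,y\ge k(c)^2y$, so $y(t)\ge A_r\cosh(k(c)t)$. Also
$|\sin(\alpha_0+it)|^2\ge\sin^2c+t^2$. We write \eqref{res} as an
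integral over the curve $z=\cos(\alpha_0+it)$, $t\in\R$. With
$\xi=(\rho\sin c)^{-2}$, this gives
\begin{equation}
\label{tauup}
\tau_j\le\frac1\pi\int_\R\frac{dt}{|\sin(\alpha_0+it)|^{3/2}\,y(t)}
\le\frac{\Gamma}{A_rk(c)\sin^{3/2}c},
\end{equation}
where $\Gamma=\int_\R(1+\xi t^2)^{-3/4}(\pi\cosh t)^{-1}dt$. Since
$|I_j|\le2d\sin c$, we conclude from \eqref{amp}--\eqref{tauup} that
\begin{equation*}
\Theta_j\le\frac{\pi^2}4\,Z\,\Gamma
\Big(1-\frac{\sin^2d}{\sin^2c}\Big)^{1/4},\qquad
Z=\frac{2\rho d}{\pi}\cdot\frac{\rho^2}{k(c)\sqrt{k(a)k(b)}}.
\end{equation*}

It remains to bound the last three factors. By \eqref{sturm},
$c\ge3d\ge3\pi/(2\rho)$ and $\sin c\le\frac32\sin a$. As $\rho\ge6.5$,
we get $\xi\le1/18$ and $\rho^2\sin^2d\ge2.4$. Hence the last factor is
at most $e^{-0.6\xi}$. Moreover,
\begin{equation*}
\frac{\rho}{k(c)}=\Big(1-\frac{3\xi}4\Big)^{-1/2}\le1+0.39\xi,\qquad
\frac{\rho}{k(a)}\le\Big(1-\frac{27\xi}{16}\Big)^{-1/2}\le1+0.91\xi.
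\end{equation*}
If $b\le\pi/2$, then $k(b)\ge k(c)$, and \eqref{sturm2} gives
$Z\le e^{1.69\xi}$. If $c=\pi/2$, then $\sin^2a\ge3/4$, so
$\rho/k(a)=\rho/k(b)\le1+0.53\xi$, and \eqref{sturm} gives
$Z\le e^{1.45\xi}$.

Finally, $(1+z)^{-3/4}\le1-\frac34z/(1+z)$ for $z\ge0$. The probability
density $(\pi\cosh t)^{-1}$ has second and fourth moments $\pi^2/4$ and
$5\pi^4/16$. The Cauchy-Schwarz inequality then gives
\begin{equation*}
\Gamma\le1-\frac{3\pi^2\xi/16}{1+5\pi^2\xi/4}\le e^{-1.09\xi}.
\end{equation*}
Since $1.69-1.09-0.6=0$, we obtain $\Theta_j\le\pi^2/4$.
\end{proof}

If more than $r+1$ sample points are allowed, $\beta_2$ can be brought
as close to $1$ as we wish.

\begin{lem}
\label{lem:ls}
For every $r$ and every $\beta>1$, there is a local projection of
degree $r$ which uses only finitely many point values and has
$\beta_2\le\beta$.
\end{lem}

\begin{proof}
Let $\mathcal A$ replace a function by its means over $m\ge r$ equal
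subintervals of $[-1,1]$. It is injective on $\cP_{r-1}$. Let
$q\in\cP_{r-1}$ minimize $\|\mathcal A(q-f')\|_2$, and put
$\hat\Pi f(x)=f(-1)+\int_{-1}^xq$. This uses $m+1$ values of $f$ and
fixes $\cP_r$. It preserves $f(1)$, because $\mathcal A(q-f')$ is
orthogonal to constants. We have $\|\mathcal Aq\|_2\le\|f'\|_2$, and
$\|\mathcal Aq\|_2/\|q\|_2\to1$ uniformly on
$\cP_{r-1}\setminus\{0\}$ as $m\to\infty$.
\end{proof}

\section{Estimating $\lambda_s$ by the spectral radius of $\bL_s$}
\label{sec:general}

For $1<p\le\infty$, define an operator on $C(S)$ by
\begin{equation*}
L_s^{[p]}f=\sum_jg_j^s\,|\theta_j'|^{1-1/p}f\circ\theta_j.
\end{equation*}
By (H2), $R(L_s^{[p]})\le\kappa^{1-1/p}\lambda_s$. When
$g_j=|\theta_j'|$, we have $R(L_s^{[p]})=\lambda_{s+1-1/p}$.

\begin{thm}
\label{thm:general}
Assume (H1) and (H2), and let $1<p\le\infty$. If $p<\infty$, assume
also that each $\theta_j$ is monotone. Let $\beta\ge1$ satisfy
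\begin{equation}
\label{crit}
\beta\,R(L_s^{[p]})<\lambda_s,
\end{equation}
as is the case if $\beta\kappa^{1-1/p}<1$. There are constants $h_0>0$,
$H_0$, and $\vartheta_0<1$, depending only on the system, $s$, $p$, and
$\beta$, such that the following holds for every degree $r$, every
local projection with $\beta_p\le\beta$, and every mesh with
$h\le h_0$.

The number $R(\bL_s)$ is an algebraically simple eigenvalue of $\bL_s$
with an eigenfunction $w>0$. All other eigenvalues have modulus at most
$\vartheta_0\lambda_s<R(\bL_s)$, and
\begin{equation*}
|R(\bL_s)-\lambda_s|\le\Big\|\frac{L_sw}{w}-R(\bL_s)\Big\|_\infty
\le H_0\,h\,\cE\,\lambda_s.
\end{equation*}
In particular, if $\theta_j,g_j\in C^{r+1}(S)$, then
\begin{equation*}
\lambda_s(1-Hh^{r+1})\le R(\bL_s)\le\lambda_s(1+Hh^{r+1}),\qquad
H=\frac{2H_0}{4^r\,r!}\,\frac{\max|v^{(r+1)}|}{\min v}.
\end{equation*}
\end{thm}

\begin{proof}
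We verify the hypotheses of Lemma~\ref{lem:cone}. The constants $C$,
$C_1$, and the terms $o(1)$ as $h\to0$ depend only on the system, $s$,
$p$, and $\beta$.

Let $TF=L_s^{[p]}(vF)/(\lambda_sv)$ and fix $q$ with
$R(T)<q<1/\beta$. The function $u=\sum_{i\ge0}q^{-i}T^i1$ is
continuous, and $u\ge1$ and $Tu\le qu$. For an interval $J\subset S$,
put
\begin{equation*}
|J|_*=\sup_\omega\kappa^{-|\omega|}|\theta_\omega(J)|.
\end{equation*}
Then $|J|\le|J|_*\le C_0|J|$ and $|\theta_j(J)|_*\le\kappa|J|_*$. Let
$\ell=2C_0h/(1-\kappa)$, and call $J$ a \emph{window} if
$|J|_*\le\ell$. Every interval of length at most $h$ is a window.
Define
\begin{equation*}
[F]=\ell^{-1/p}\sup\{\|F'/u\|_{p,J}:\ J\text{ a window}\}.
\end{equation*}

Let $J$ be a window, and let $J^+$ be the union of the mesh intervals
which overlap it. Then $|J^+|_*\le\ell+2C_0h\le2\ell$. Since
$\kappa(\ell+2C_0h)\le\ell$, each $\theta_j(J^+)$ is again a window.
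Now
\begin{equation}
\label{MFprime}
(MF)'=\sum_jm_j\,(F\circ\theta_j)'+\sum_jm_j'\;F\circ\theta_j,
\qquad\sum_jm_j'=0.
\end{equation}
The second sum is bounded by $C\osc F$. A change of variables, which
uses monotonicity if $p<\infty$, gives
\begin{equation*}
\|m_j(F\circ\theta_j)'/u\|_{p,J^+}\le
\max_{J^+}\frac{m_j|\theta_j'|^{1-1/p}\,u\circ\theta_j}{u}\;
\|F'/u\|_{p,\theta_j(J^+)}.
\end{equation*}
By uniform continuity and $Tu\le qu$, these maxima add up to at most
$q+o(1)$. Therefore
\begin{equation}
\label{LY}
\ell^{-1/p}\|(MF)'/u\|_{p,J^+}\le(q+o(1))[F]+C_1\osc F.
\end{equation}
Apply \eqref{el1} to $MF$ on each mesh interval in $J^+$, where $u$ is
constant up to a factor $1+o(1)$. Minkowski's inequality gives
\begin{equation*}
[AF]\le(1+o(1))\,\beta\,\big(q[F]+C_1\osc F\big)+C\cE\|F\|_\infty.
\end{equation*}
Fix $\tau$ and $\vartheta$ with $\max(\beta q,\tau_0)<\tau<\vartheta<1$,
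and then $B\ge10$ with $\beta(q+C_1/B)<\vartheta$. For small $h$,
\eqref{c1} holds with $\eps=C\cE$.

On any interval of length at most $h$, H\"older's inequality gives
$\int|F'|\le Ch[F]$. So \eqref{el2}, \eqref{c1}, and \eqref{LY} yield
\eqref{c2} with $\eta=Ch$. Next, let $\tilde F$ be the piecewise linear
interpolant of $F$ on a partition with lengths in $[h/2,h]$. The same
bound gives $\|\tilde F'\|_\infty\le C[F]$ and
$\|F-\tilde F\|_\infty\le Ch[F]$. By \eqref{mixing},
\begin{equation*}
\osc M^kF\le C(\tau_0^k+h)[F]\qquad\text{for all }k.
\end{equation*}
Fix $k$ with $BC\tau_0^k\le\tau^k/2$. Then \eqref{c3} and \eqref{c4}
hold for all sufficiently small $h$, uniformly in $r$. The theorem
follows from Lemma~\ref{lem:cone} and \eqref{cE}.
\end{proof}

The theorem also shows that the enclosure \eqref{minmax}, formed with
the discrete eigenfunction $w$, has width $O(h^{r+1})$.

\begin{cor}
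\label{cor:cases}
The conclusions of Theorem~\ref{thm:general} hold for $\bL_{s,\nu}$ and
$\lambda_s^\nu$ in each of the following cases. In (b)--(e), the maps
are assumed to be monotone.
\begin{enumerate}
\item[(a)] Extended Chebyshev points, under condition \eqref{FNcond}.
\item[(b)] Extended Chebyshev points of any degree, if
$\kappa^\nu<C_*^{-3}$.
\item[(c)] Extended Chebyshev points with $r\le7$, if
$\kappa^\nu<25/64$.
\item[(d)] Gauss-Lobatto points of any degree, if $\kappa^\nu<4/\pi^2$.
\item[(e)] Any degree, any $\kappa<1$, and $\nu=1$, for the projections
of Lemma~\ref{lem:ls} with $\beta<\kappa^{-1/2}$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:general} to $L_s^\nu$, using the lemmas of
Section~\ref{sec:beta}. Take $p=\infty$ in (a), $p=3/2$ in (b), and
$p=2$ otherwise.
\end{proof}

\section{Explicit bounds for continued fractions}
\label{sec:cf}

Let $\B\subset[1,\infty)$ be finite and nonempty, $S=[0,1]$,
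$\theta_b(x)=1/(x+b)$, and $g_b=|\theta_b'|$. We use a coordinate in
which $x\mapsto1/(x+1)$ is affine. Put
\begin{equation*}
u=x+\phi,\qquad y=-\frac1u,\qquad
\partial=\frac d{dy}=u^2\frac d{dx},\qquad
\zeta_b=\frac{u}{u+b-1}\in(0,1].
\end{equation*}
The $y$-length of $S$ is $\phi^{-3}$. From $\phi^2=\phi+1$ we obtain
\begin{equation}
\label{ytheta}
y(\theta_b(x))=-\frac1\phi+\frac{\zeta_b}{\phi^2u},\qquad
\partial(y\circ\theta_b)=-\frac{\zeta_b^2}{\phi^2}.
\end{equation}
Thus (H2) holds with $C_0=\phi^2$ and $\kappa=\phi^{-2}$. Since
$\phi^{-2}<25/64<4/\pi^2$, parts (c) and (d) of
Corollary~\ref{cor:cases} apply with $\nu=1$, for every $\B$ and every
$s>0$. Part (b) applies with a value of $\nu$ independent of $\B$ and
$r$, and with $\nu=1$ if $\min\B>C_*^{3/2}$.

To obtain numerical constants, assume from now on that $0<s\le3/2$.
Write $(2s)_j=2s(2s+1)\cdots(2s+j-1)$. A bar denotes the mean over $b$
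with weights $m_b(x)$.

\begin{lem}
\label{lem:cfweights}
We have $|v^{(j)}|\le(2s)_j(1+x)^{-j}v$ for all $j$, and
\begin{equation*}
\sum_b|\partial(m_b\zeta_b)|\le5.8,\qquad
\frac12\sum_b|\partial m_b|\le13.5\,(1-\bar\zeta),\qquad
\|\partial MF\|_\infty\le0.7\,\|\partial F\|_\infty.
\end{equation*}
\end{lem}

\begin{proof}
The operator $L_s$ maps $(1+xt)^{-2s}$ to
$\sum_b(b+t)^{-2s}(1+x\theta_b(t))^{-2s}$. Hence $L_s^k1$ is a positive
combination of such functions with $t\in[0,1]$. By
Theorem~\ref{thm:rpf} and weak compactness,
$v(x)=\int(1+xt)^{-2s}\,d\mathfrak m(t)$ for a positive measure
$\mathfrak m$ on $[0,1]$. The derivative bounds follow, since
$t/(1+xt)\le1/(1+x)$; compare \cite{FN1,FN}.

For $z\ge1$, put
$\Psi(z)=z^{-2s}v(1/z)=\int(z+t)^{-2s}\,d\mathfrak m(t)$ and
$\chi=-\Psi'/(2s\Psi)$. Then $\chi(z)$ is the mean $\langle\xi\rangle$
of $\xi=1/(z+t)\in[1/(2z),1/z]$ under the probability measure
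proportional to $(z+t)^{-2s}d\mathfrak m$. Differentiation gives
\begin{equation}
\label{chi}
0\le-\chi'(z)=\langle\xi^2\rangle+2s\operatorname{Var}\xi
\le\big\langle\xi^2+3(1/z-\xi)^2\big\rangle\le z^{-2}.
\end{equation}
Write $\chi_b=\chi(x+b)$ for any $b\ge1$. Since
$m_b=\Psi(x+b)/\sum_{c\in\B}\Psi(x+c)$,
\begin{equation}
\label{dm}
\partial m_b=-2su^2m_b(\chi_b-\bar\chi).
\end{equation}

The $\chi_b$ lie in $[0,1/(1+x)]$, so their standard deviation is at
most $1/(2(1+x))$. Thus
$\sum|\partial m_b|\le3u^2/(2(1+x))\le3\phi^4/4$. Also
$|\partial\zeta_b|=u\zeta_b(1-\zeta_b)\le\phi^2/4$. The first inequality
follows, because $3\phi^4/4+\phi^2/4<5.8$.

By \eqref{chi},
\begin{equation*}
|\chi_b-\chi_1|\le\frac1{x+1}-\frac1{x+b}\le\frac{u}{(1+x)^2}(1-\zeta_b).
\end{equation*}
The mean of $|\chi_b-\bar\chi|$ is at most twice the mean of
$|\chi_b-\chi_1|$. The second inequality now follows from \eqref{dm}
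and $3u^3/(1+x)^2\le13.5$.

For the third, let $\|\partial F\|_\infty=1$. By \eqref{ytheta}, the
standard deviation of $F(\theta_b(x))$ is at most $1/(\phi^2u)$ times
that of $\zeta_b$, and the latter is at most
$(\bar\zeta(1-\bar\zeta))^{1/2}$. We use \eqref{MFprime}, \eqref{dm},
the Cauchy-Schwarz inequality, and $u\le\phi(1+x)$ to get
\begin{equation*}
|\partial MF|\le\frac{\bar\zeta}{\phi^2}
+\frac3{2\phi}\sqrt{\bar\zeta(1-\bar\zeta)}
\le\frac12\Big(\phi^{-2}+\sqrt{\phi^{-4}+\tfrac94\phi^{-2}}\Big)<0.7.
\qedhere
\end{equation*}
\end{proof}

\begin{thm}
\label{thm:cf}
Let $0<s\le3/2$, $r\ge2$, and $h\le10^{-3}$. Suppose that
$\beta_2\le\pi/2$, as holds for the Gauss-Lobatto points in every
degree and for the extended Chebyshev points when $r\le6$. Then
$R(\bL_s)$ is an algebraically simple eigenvalue of $\bL_s$ with a
positive eigenfunction, all other eigenvalues have modulus at most
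$0.99\lambda_s$, and
\begin{equation*}
\lambda_s(1-Hh^{r+1})\le R(\bL_s)\le\lambda_s(1+Hh^{r+1}),\qquad
H=1000\,\frac{(2s)_{r+1}}{4^r\,r!}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\ell=2h/\phi^3$. In this proof, a window is an interval of
$y$-length at most $\ell$, and $\|\cdot\|_J$ is the norm of
$L^2(J,dy)$. Put $[F]=\ell^{-1/2}\sup_J\|\partial F\|_J$, the supremum
being over windows. We apply Lemma~\ref{lem:cone} with
\begin{equation*}
B=36,\quad\tau=0.9,\quad\vartheta=0.988,\quad k=9,\quad
\eta=0.35h,\quad\eps=23D,
\end{equation*}
where $D=(2s)_{r+1}(h/4)^r/r!\le2\cdot10^{-6}$. These numbers satisfy
\eqref{c4}.

A mesh interval has $y$-length at most $h/\phi^2\le\ell$. If $J$ is a
window, then $J^+$ has $y$-length at most $\ell+2h/\phi^2=\phi^2\ell$.
By \eqref{ytheta}, each $\theta_b(J^+)$ is a window. Let
$z=\min_{J^+}\bar\zeta$. Lemma~\ref{lem:cfweights} gives
\begin{equation*}
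\sum_b\max_{J^+}(m_b\zeta_b)\le z+5.8\phi^2\ell\le z+7.2h.
\end{equation*}
Arguing as for \eqref{LY}, and using $13.5\phi^2<B$, we obtain
\begin{equation}
\label{cfLY}
\ell^{-1/2}\|\partial MF\|_{J^+}
\le\frac{z+7.2h}{\phi}[F]+13.5\phi(1-z)\osc F
\le\frac{1+7.2h}{\phi}N_0(F).
\end{equation}

Next we rewrite \eqref{el1}, with $\sigma=3$ and $p=2$, in the
coordinate $y$. We have $\|\partial F\|_E=\|uF'\|_{2,E}$, and $u$ varies
on $E$ by a factor of at most $1+h/\phi$. The length of $E$ is at most
$\max_Eu^2$ times its $y$-length $|E|_y$. By \eqref{cE} and
Lemma~\ref{lem:cfweights},
$\cE_E\max_Eu^2\le2e^{3h}(\phi+h)^2D$. Hence
\begin{equation*}
\|\partial QF\|_E\le\frac\pi2e^{9h}\Big(1+\frac h\phi\Big)\|\partial F\|_E
+(2+\pi)e^{12h}(\phi+h)^2D\,|E|_y^{1/2}\|F\|_\infty.
\end{equation*}
Apply this to $MF$ on the mesh intervals in $J^+$ and use
\eqref{cfLY}. This gives \eqref{c1}, because
\begin{equation*}
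\frac{\pi}{2\phi}e^{9h}\Big(1+\frac h\phi\Big)(1+7.2h)<0.988,\qquad
(2+\pi)e^{12h}(\phi+h)^2\phi<23.
\end{equation*}

By \eqref{el2} and the Cauchy-Schwarz inequality,
\begin{equation*}
\|AF-MF\|_\infty\le\tfrac12(h\ell/\phi^2)^{1/2}\big([AF]+[MF]\big)
\le0.213h\big([AF]+[MF]\big).
\end{equation*}
Since $[MF]\le0.623N_0(F)$ by \eqref{cfLY}, this proves \eqref{c2}.

Finally, extend $F$ by constants outside $S$, and let $\tilde F(y)$ be
its mean over $[y,y+\ell]$. Then $|\partial\tilde F|\le[F]$ and
$|F-\tilde F|\le\ell[F]$. By Lemma~\ref{lem:cfweights},
\begin{equation*}
36\osc M^9F\le36\,(0.7^9\phi^{-3}+2\ell)[F]\le0.38[F]\le0.9^9[F],
\end{equation*}
which is \eqref{c3}. The theorem follows, since
$\vartheta+1.1\eps<0.99$ and $1.4\,\eta\eps(1+1/0.012)\le1000\,hD$.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:cf}, let $\B\subset\N$, and
let $s_*$ be the Hausdorff dimension of the invariant set. If
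$R(\bL_s)>1+Hh^{r+1}$, then $s_*>s$. If $R(\bL_s)<1-Hh^{r+1}$, then
$s_*<s$. If $R(\bL_s)=1$, then $|s-s_*|\le1.1\,Hh^{r+1}$.
\end{cor}

\begin{proof}
We have $\lambda_{s_*}=1$ and, by (H2),
$\lambda_{s+t}\le\phi^{-2t}\lambda_s$ for $t\ge0$. So $\lambda_s$ is
strictly decreasing and $|s-s_*|\le|\ln\lambda_s|/(2\ln\phi)$. Now use
Theorem~\ref{thm:cf}, noting that $Hh^{r+1}\le2\cdot10^{-6}$.
\end{proof}

\begin{remark}
The exponent $r+1$ in Theorems~\ref{thm:general} and~\ref{thm:cf}
cannot be increased. Take $\B=\{1\}$, so that $v=(x+\phi)^{-2s}$, and
use either set of points in Theorem~\ref{thm:cf}. Let $x_*=1/\phi$ be
the fixed point. Since $x_*$ is irrational, there are uniform meshes,
with $h\to0$, in which the relative position of $x_*$ in its mesh
interval $E$ tends to a point of $(1/3,2/3)$ that is not a node. Then
$\theta_1(E)\subset E$ for small $h$, and $w|_E$ is an eigenvector of
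$\Pi L_s$ acting on $\cP_r$.

As $h\to0$, this operator converges to $L_s$ followed by Taylor
truncation at $x_*$. The limit is triangular, with distinct eigenvalues
$\lambda_s\theta_1'(x_*)^j$. After normalization, the coefficients of
$w|_E$ therefore converge to those of the Taylor polynomial $v_r$ of
$v$ of degree $r$. Let $\omega_E$ be the monic polynomial whose zeros
are the nodes in $E$. Then
\begin{equation*}
(R(\bL_s)-\lambda_s)\,w(x_*)=(\Pi L_sw-L_sw)(x_*)
=-\omega_E(x_*)\,\frac{(L_sv_r)^{(r+1)}(x_*)+o(1)}{(r+1)!}.
\end{equation*}
Here $|\omega_E(x_*)|\ge ch^{r+1}$ for some $c>0$, and
\begin{equation*}
(L_sv_r)^{(r+1)}(x_*)
=\lambda_s\big(1-\theta_1'(x_*)^{r+1}\big)v^{(r+1)}(x_*)\ne0.
\end{equation*}
\end{remark}

\section{A system for which the non-iterated method fails}
\label{sec:counter}

We now show that some hypothesis such as \eqref{crit} is needed. A few
mesh intervals away from its fixed point, a weak contraction acts like
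a small translation, and collocation becomes a scheme for the advection
equation. Such schemes can be unstable for some choices of nodes; see
\cite{Dubiner} and \cite[Appendix A]{BoS}. Polynomials like $F_r$ below
are studied, for Jacobi nodes, in \cite{CCW}.

On $[0,1]$, the extended Chebyshev points are
\begin{equation*}
\xi_k=\frac{\sin(k\delta)\,\sin((k+1)\delta)}{\cos\delta},\qquad
0\le k\le r.
\end{equation*}
Let $D_r$ be the $r\times r$ matrix which takes $(f(\xi_k))_{k=1}^r$ to
$(f'(\xi_k))_{k=1}^r$ for all $f\in\cP_r$ with $f(0)=0$.

\begin{lem}
\label{lem:unstable}
For all sufficiently large $r$, the matrix $D_r$ has an eigenvalue with
negative real part.
\end{lem}

\begin{proof}
Let $q(x)=\prod_{k=1}^r(1-x/\xi_k)$. For complex $z$, the polynomial
$f=\sum_j(-z)^jq^{(j)}$ satisfies $f+zf'=q$. Its value at $0$ is
\begin{equation*}
F_r(z)=\sum_{j=0}^rj!\,e_{j,r}z^j,
\end{equation*}
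where $e_{j,r}$ is the $j$th elementary symmetric function of
$1/\xi_1,\dots,1/\xi_r$. If $F_r(z)=0$, then $-1/z$ is an eigenvalue of
$D_r$. We must therefore find a zero of $F_r$ with $\re z>0$.

Define $e_j$ by
\begin{equation*}
\sum_{j\ge0}e_jy^j=\prod_{k\ge1}\Big(1+\frac y{k(k+1)}\Big)
=\frac{\cos\big(\pi\sqrt{1/4-y}\big)}{\pi y}.
\end{equation*}
Poisson's formula for spherical Bessel functions reads
\begin{equation*}
\Big(-\frac1X\frac d{dX}\Big)^{j+1}\cos X
=\frac1{2^jj!}\int_0^1(1-t^2)^j\cos(Xt)\,dt.
\end{equation*}
With $X=\pi\sqrt{1/4-y}$ and $y=0$, it gives
\begin{equation*}
j!\,e_j=\frac\pi2\,\frac{(\pi^2/4)^j}{(j+1)!}
\int_0^1(1-t^2)^j\cos\frac{\pi t}2\,dt.
\end{equation*}
Hence $F(z)=\sum j!\,e_jz^j$ is entire of exponential type, $F(0)=1$,
and
\begin{equation}
\label{zF}
zF(z)=\frac2\pi\int_0^1\big(e^{\pi^2(1-t^2)z/4}-1\big)
\frac{\cos(\pi t/2)}{1-t^2}\,dt.
\end{equation}
The right side has negative real part when $\re z\le0$ and $z\ne0$, so
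$F$ has no zero with $\re z\le0$. By \eqref{zF}, $zF(z)$ has a finite
nonzero limit as $z\to-\infty$. Thus $F$ is not of the form $e^{az}$,
and by Hadamard's theorem it has a zero. This zero has positive real
part.

As $r\to\infty$, we have $\delta^2/\xi_k\to1/(k(k+1))$, and always
$\delta^2/\xi_k\le\pi^2/(4k(k+1))$. By dominated convergence,
$F_r(\delta^2z)\to F(z)$ locally uniformly, with majorant
$F(\pi^2|z|/4)$. Hurwitz's theorem completes the proof.
\end{proof}

\begin{thm}
\label{thm:counter}
For every sufficiently large $r$, there are $\kappa_1,\kappa_2,c>0$,
with $\kappa_1+\kappa_2<1$, having the following property. On
$S=[0,1]$, let
\begin{equation*}
\theta_1(x)=\kappa_1x,\qquad\theta_2(x)=1-\kappa_2+\kappa_2x,\qquad
g_j=\theta_j'.
\end{equation*}
Let $\bL_s^{(N)}$ be the collocation matrix at the extended Chebyshev
points of the uniform mesh with $N$ intervals. Then, although
$\lambda_s=\kappa_1^s+\kappa_2^s<1$ for all $s\ge1$:
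\begin{enumerate}
\item[(a)] for every sufficiently large $N$, there is $s\in[1,3/2]$
with $R(\bL_s^{(N)})\ge1+c$;
\item[(b)] there is a fixed $s\in[1,3/2]$ with
$\limsup_{N\to\infty}R(\bL_s^{(N)})\ge1+c$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T_jf=\Pi(f\circ\theta_j)$ on $V_h$, and write $\kappa_1=1-\eta$.
We first find a spurious eigenvalue of $T_1$. Put
$\Xi=\operatorname{diag}(\xi_1,\dots,\xi_r)$. Since
$(m+\Xi)D_r/m\to D_r$ as $m\to\infty$, Lemma~\ref{lem:unstable}
provides a positive integer $m$ for which $(m+\Xi)D_r$ has an
eigenvalue with real part less than $-3$. Let $N>m$.

The spaces $W_i=\{f\in V_h:f=0\text{ on }[0,ih]\}$ are invariant under
$T_1$. Using the coordinate $\xi=x/h-m$, we identify $W_m/W_{m+1}$ with
$\{f\in\cP_r:f(0)=0\}$. In this coordinate, $\theta_1$ moves $\xi_k$ to
$\xi_k-\eta(m+\xi_k)$. For $k\ge1$ and small $\eta$, this point lies in
$[0,1]$. The matrix induced by $T_1$ on the quotient is thus
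\begin{equation*}
I-\eta\big((m+\Xi)D_r+O(\eta)\big),
\end{equation*}
and it does not depend on $N$. We can therefore fix $\eta>0$ so small
that
\begin{equation*}
R(T_1)\ge1+3\eta\quad\text{for all }N>m,\qquad
1+c:=(1-\eta)^{3/2}(1+2\eta)>1.
\end{equation*}

To include the second map, uniformly in $N$, we use potential theory.
Let $\kappa_2=t\kappa_1$, with $0<t<\eta$, and put
\begin{equation*}
U_N(z)=\max\{0,\ln R(T_1+tzT_2)\}.
\end{equation*}
This function is continuous. It is subharmonic, because the logarithm
of the spectral radius of a holomorphic matrix function is subharmonic
(Vesentini's theorem; see \cite[Section 6.4]{Ransford}). In the maximum
norm of the nodal values, $\|T_j\|\le\psi(r)$. Hence
$U_N\le\ln(2\psi(r))$ on the unit disc, while $U_N(0)\ge\ln(1+3\eta)$.

Let $\omega$ be harmonic measure at $0$ for the unit disc slit along
$[\sqrt t,1]$. The unit circle has measure $\frac4\pi\arctan t^{1/4}$,
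which tends to $0$ with $t$. Since $U_N(0)\le\int U_N\,d\omega$, we can
fix $t$ so small that
\begin{equation*}
\int_{[\sqrt t,1]}U_N\,d\omega\ge\ln(1+2\eta)\qquad\text{for all }N>m.
\end{equation*}
Consequently each $U_N$ is at least $\ln(1+2\eta)$ somewhere on the
slit. By Fatou's lemma, the same is true of $\limsup_NU_N$. Every point
of the slit has the form $z=t^{s-1}$ with $s\in[1,3/2]$, and then
$\bL_s^{(N)}=\kappa_1^s(T_1+tzT_2)$. Both assertions follow.
\end{proof}

This system is analytic, has disjoint images, and satisfies hypotheses
(H1)--(H3) of \cite{FN}. By (b), the bound \eqref{FNbound} with $\nu=1$
fails for it, whatever the constant $H$. By (a), the test
$R(\bL_s)>1+Hh^r$ for a lower bound would assign to a subset of the
line a Hausdorff dimension greater than $1$. By
Corollary~\ref{cor:cases}(e), replacing interpolation by the least
squares fit of Lemma~\ref{lem:ls} removes the failure without any
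iteration.

\begin{thebibliography}{99}

\bibitem{BS}
O.~F. Bandtlow and J.~Slipantschuk, \emph{Lagrange approximation of
transfer operators associated with holomorphic data}, arXiv:2004.03534.

\bibitem{BM}
C.~Bernardi and Y.~Maday, \emph{Polynomial interpolation results in
Sobolev spaces}, J. Comput. Appl. Math. \textbf{43} (1992), 53--80.

\bibitem{BoS}
O.~Bokanowski and G.~Simarmata, \emph{Semi-Lagrangian discontinuous
Galerkin schemes for some first and second-order partial differential
equations}, arXiv:1503.08554.

\bibitem{Brown}
J.~Brown, \emph{Rigorous high-order Hausdorff dimension estimation of
limit sets of continued fraction iterated function systems via
B-splines}, arXiv:2604.20812.

\bibitem{BCLU}
J.~Brown, V.~Chousionis, D.~Leykekhman, and M.~Urba\'nski,
\emph{Rigorous Hausdorff dimension estimates for continued fractions in
$\R^d$ and applications to dimension spectra}, arXiv:2612.22903.

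\bibitem{Brutman}
L.~Brutman, \emph{On the Lebesgue function for polynomial
interpolation}, SIAM J. Numer. Anal. \textbf{15} (1978), 694--704.

\bibitem{CGQ}
C.~Canuto, P.~Gervasio, and A.~Quarteroni, \emph{Finite-element
preconditioning of G-NI spectral methods}, SIAM J. Sci. Comput.
\textbf{31} (2010), 4422--4451.

\bibitem{CLUW}
V.~Chousionis, D.~Leykekhman, M.~Urba\'nski, and E.~Wendt,
\emph{Rigorous Hausdorff dimension estimates for conformal fractals},
arXiv:2408.06330.

\bibitem{CCW}
G.~Csordas, M.~Charalambides, and F.~Waleffe, \emph{A new property of a
class of Jacobi polynomials}, Proc. Amer. Math. Soc. \textbf{133}
(2005), 3551--3560.

\bibitem{Dubiner}
M.~Dubiner, \emph{Asymptotic analysis of spectral methods}, J. Sci.
Comput. \textbf{2} (1987), 3--31.

\bibitem{FN1}
R.~S. Falk and R.~D. Nussbaum, \emph{$C^m$ eigenfunctions of
Perron-Frobenius operators and a new approach to numerical computation
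of Hausdorff dimension: applications in $\R^1$}, J. Fractal Geom.
\textbf{5} (2018), 279--337.

\bibitem{FN}
R.~S. Falk and R.~D. Nussbaum, \emph{Hidden positivity and a new
approach to numerical computation of Hausdorff dimension: higher order
methods}, J. Fractal Geom. \textbf{9} (2022), 23--72; arXiv:2008.11150.

\bibitem{HMW}
R.~Hunt, B.~Muckenhoupt, and R.~Wheeden, \emph{Weighted norm
inequalities for the conjugate function and Hilbert transform}, Trans.
Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{KL}
G.~Keller and C.~Liverani, \emph{Stability of the spectrum for transfer
operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28}
(1999), 141--152.

\bibitem{Liv}
C.~Liverani, \emph{Decay of correlations for piecewise expanding maps},
J. Statist. Phys. \textbf{78} (1995), 1111--1129.

\bibitem{PR}
S.~V. Parter and E.~E. Rothman, \emph{Preconditioning Legendre spectral
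collocation approximations to elliptic problems}, SIAM J. Numer. Anal.
\textbf{32} (1995), 333--385.

\bibitem{PV}
M.~Pollicott and P.~Vytnova, \emph{Hausdorff dimension estimates
applied to Lagrange and Markov spectra, Zaremba theory, and limit sets
of Fuchsian groups}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022),
1102--1159.

\bibitem{Ransford}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge
University Press, 1995.

\bibitem{Vandergraft}
J.~S. Vandergraft, \emph{Spectral properties of matrices which have
invariant cones}, SIAM J. Appl. Math. \textbf{16} (1968), 1208--1222.

\end{thebibliography}

\end{document}
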